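\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Simon's knot genus problem and towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short topological proof of a theorem of S\'anchez-Peralta, conjectured by Friedl and L\"uck: if a map $f\colon M\to N$ of admissible $3$-manifolds is surjective on fundamental groups and bijective on rational homology, then pulling back by $f$ does not decrease the Thurston norm. In particular, an epimorphism of knot groups cannot raise the genus, as asked by Simon.

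The proof consists of a Papakyriakopoulos tower over an infinite cyclic cover, an Euler characteristic count, and Gabai's 1983 theorem on singular surfaces. It uses no $L^2$-invariants, division rings or virtual fibering.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a knot $K$ in $S^3$, denote by $E_K$ its exterior, by $G_K=\pi_1(E_K)$ its group and by $g(K)$ its genus. An epimorphism $G_K\twoheadrightarrow G_{K'}$ places strong restrictions on $K'$. For example, Agol and Liu \cite{AL} proved that only finitely many knot groups are quotients of a given one. Whether it also restricts the genus was asked by J.~K.~Simon in the 1970s.

\begin{prob}[{\cite[Problem 1.12(B)]{Kirby}}]\label{prob:Simon}
Does the existence of an epimorphism $G_K\twoheadrightarrow G_{K'}$ force $g(K)\geq g(K')$?
\end{prob}

The Alexander polynomial gives a positive answer whenever its degree detects $g(K')$. Gabai \cite{Gabai,GabaiIII} treated epimorphisms that come from proper maps of non-zero degree. Friedl and L\"uck \cite{FL} settled the case where $G_{K'}$ is residually a locally indicable elementary amenable group, and they conjectured a general inequality between Thurston norms. S\'anchez-Peralta \cite{SP} recently proved their conjecture, and so solved Problem~\ref{prob:Simon}. The purpose of this article is to give a simpler proof of his theorem.

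To state it, let $\chi_-(F)$ be the sum of $\max\{-\chi(F_i),0\}$ over the components $F_i$ of a compact oriented surface $F$. If $M$ is a compact oriented $3$-manifold, the \emph{Thurston norm} $x_M(\phi)$ of $\phi\in H^1(M;\Z)$ is the least value of $\chi_-$ on a properly embedded surface dual to $\phi$. It extends to a seminorm on $H^1(M;\R)$ by \cite{Thurston}. On a generator of $H^1(E_K;\Z)$ its value is $\max\{2g(K)-1,0\}$. As in \cite{FL}, an \emph{admissible} $3$-manifold is a compact, connected, orientable, irreducible one with infinite fundamental group, all of whose boundary components (if any) are tori.

\begin{thm}[{\cite[Theorem 1.2]{SP}, \cite[Conjecture 0.5]{FL}}]\label{thm:main}
Let $M$ and $N$ be admissible $3$-manifolds. Suppose that $f\colon M\to N$ is surjective on fundamental groups and that $f_*\colon H_n(M;\Q)\to H_n(N;\Q)$ is bijective for all $n$. Then
\[
x_M(f^*\phi)\geq x_N(\phi)\qquad\text{for all }\phi\in H^1(N;\R).
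\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{SP}}]\label{cor:Simon}
The answer to Problem~\ref{prob:Simon} is yes.
\end{cor}

Let us compare the two proofs. The one in \cite{SP} starts from the description in \cite{FL} of the Thurston norm as an $L^2$-Betti number. It then shows that locally indicable $3$-manifold groups are Lewin groups, meaning that their crossed products with division rings have universal Hughes-free division rings of fractions. This relies on the Strong Atiyah and Farrell--Jones Conjectures for $3$-manifold groups and on a theorem of Kielak and Linton \cite{KL}, and through them on geometrization and virtual fibering. The ring-theoretic results of \cite{SP} were extended in \cite{JKS}. We neither use nor recover them.

Apart from textbook $3$-manifold topology, our only input is Gabai's theorem that singular surfaces are no more efficient than embedded ones (Theorem~\ref{thm:Gabai}). That theorem does not apply directly, since $f$ need not respect the boundaries, and the image of a Seifert surface for $K$ need not be a singular Seifert surface for $K'$. We find the required surfaces elsewhere, in the boundary of an auxiliary $3$-manifold.

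\subsection{Towers}

Here is the argument for non-trivial knots. The infinite cyclic cover of $E_K$ is exhausted by compact submanifolds $X$ with $b_1(X)=2g(K)$. Map a large such $X$ to the infinite cyclic cover of $E_{K'}$, and lift the map to the top of a tower. This gives an immersed compact $3$-manifold $C$ with $\pi_1(X)\to\pi_1(C)$ onto, so the genus of $\partial C$ is at most $b_1(C)\leq 2g(K)$. The key point is that $C$ can be made to contain a \emph{separating} copy of a Seifert surface $\Sigma$ for $K'$. The curve $\partial\Sigma$ then cuts a component of $\partial C$ into two singular Seifert surfaces for $K'$. Each has genus at least $g(K')$ by Gabai's theorem, and hence $2g(K')\leq 2g(K)$.

In general one must also keep track of second homology. Call $\phi\in H^1(N;\Z)$ \emph{primitive} if it maps $\pi_1(N)$ onto $\Z$, and let $N_\phi$ be the corresponding infinite cyclic cover.

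\begin{thm}\label{thm:bound}
Let $N$ be an admissible $3$-manifold and $\phi\in H^1(N;\Z)$ a primitive class with $x_N(\phi)>0$. Let $Y$ be a connected, locally compact polyhedron and $h\colon Y\to N_\phi$ a proper piecewise linear map that is surjective on fundamental groups. Then there is a compact set $A\subseteq Y$ such that every compact connected subpolyhedron $X\subseteq Y$ containing $A$ satisfies
\[
x_N(\phi)\leq b_1(X)-1-\dim_\Q h_*\bigl(H_2(X;\Q)\bigr).
\]
\end{thm}

Towers were introduced by Papakyriakopoulos \cite{Papa} to prove Dehn's lemma. Lifting an arbitrary finite complex, and comparing Betti numbers at the top, goes back to Howie \cite{Howie}. The results closest to Theorem~\ref{thm:bound} that we know of concern splittings: Friedl, Silver and Williams \cite{FSW} showed that $G_K$ does not split over a group of rank less than $2g(K)$, and \cite{JKS} relates the Thurston norm to $L^2$-Betti numbers of edge groups. Both rest on the work of Agol and Wise. To our knowledge, the construction of a tower with a separating copy of $\Sigma$ at the top, and its use for Theorem~\ref{thm:main}, are new.

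\subsection*{Organization of the paper}

Section~\ref{sec:prelims} collects what we need about singular surfaces and infinite cyclic covers. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:towers}. In Section~\ref{sec:norms} we apply it to obtain Theorem~\ref{thm:main} and Corollary~\ref{cor:Simon}.

\section{Preliminaries}\label{sec:prelims}

We work in the piecewise linear (PL) category, and we fix orientations on all manifolds. A continuous map is \emph{proper} if preimages of compact sets are compact. Homology has rational coefficients unless others are shown. Recall that a compact $3$-manifold $W$ satisfies $\chi(\partial W)=2\chi(W)$.

\subsection{Singular surfaces}

The following is the equality of the singular norm and the Thurston norm; see also \cite[Section 2.4]{Kitayama}.

\begin{thm}[{Gabai \cite[Corollary 6.18]{Gabai}}]\label{thm:Gabai}
Let $N$ be an admissible $3$-manifold and $F$ a compact oriented surface, possibly disconnected. If $q\colon (F,\partial F)\to(N,\partial N)$ is a continuous map such that $q_*[F]\in H_2(N,\partial N;\Z)$ is dual to $\phi\in H^1(N;\Z)$, then $\chi_-(F)\geq x_N(\phi)$.
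\end{thm}

We also use two standard facts about an admissible $N$ (see \cite[Chapter 4]{Hempel}). By the Sphere Theorem, $\pi_2(N)=0$. By the Loop Theorem, the boundary tori of $N$ are $\pi_1$-injective unless $N$ is a solid torus, in which case $x_N=0$.

\subsection{Infinite cyclic covers}\label{sec:covers}

Let $W$ be an admissible $3$-manifold and $\psi\in H^1(W;\Z)$ a primitive class. Choose a surface $S$ dual to $\psi$ with $\chi_-(S)=x_W(\psi)$. We may assume that every component of $\partial S$ is essential in $\partial W$. Indeed, an innermost inessential one can be capped off by a disc pushed into the interior, which preserves the homology class and does not increase $\chi_-$.

Take a product neighborhood $S\times[0,1]$ of $S=S\times\{1/2\}$. The map $W\to\R/\Z$ that is the second projection on this neighborhood and $0$ elsewhere represents $\psi$. It lifts to a proper map
\[
u\colon W_\psi\to\R,
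\]
which we call a \emph{height function} based on $S$. For $k\in\Z$, the set $u^{-1}(k,k+1)$ is a copy of $S\times(0,1)$ on which $u-k$ is the second projection. In particular, $u^{-1}(k+1/2)$ is a copy of $S$.

Now let $f\colon M\to N$ be a $\pi_1$-surjective map of admissible $3$-manifolds, and let $\phi\in H^1(N;\Z)$ be primitive. Then $\psi=f^*\phi$ is primitive, and $f$ lifts to a $\Z$-equivariant map
\[
\bar f\colon M_\psi\to N_\phi .
\]
This map is proper because $M$ is compact. It is $\pi_1$-surjective because $f_*$ sends $\ker\psi$ onto $\ker\phi$. The next lemma is a well-known observation; compare \cite{Strebel}.

\begin{lem}\label{lem:H2}
In this situation, suppose that $\partial M$ and $\partial N$ are non-empty and that $f$ is injective on $H_2$. Then $\bar f$ is injective on $H_2$.
\end{lem}

\begin{proof}
Replace $M$ and $N$ by homotopy equivalent finite $2$-complexes, and $f$ by a cellular map. Second homology groups are then groups of $2$-cycles. The rational cellular chain groups of the covers are finitely generated free $\Q[t^{\pm1}]$-modules, and reducing modulo $t-1$ recovers the chains of $M$ and $N$.

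Suppose that $\bar f$ kills a $2$-cycle $z\neq0$. Write $z=(t-1)^kz'$, where the chain $z'$ is not divisible by $t-1$. Free modules are torsion-free, so $z'$ is also a cycle killed by $\bar f$. Its reduction modulo $t-1$ is a non-zero $2$-cycle of $M$ killed by $f$, a contradiction.
\end{proof}

\section{Large subcomplexes bound the Thurston norm}\label{sec:towers}

This section is devoted to Theorem~\ref{thm:bound}. We first recall the classical tower construction \cite{Papa,Howie}, with its proof.

\subsection{The tower construction}

\begin{lem}\label{lem:tower}
Let $e\colon Z\to Q$ be a PL map from a compact connected polyhedron to an oriented $3$-manifold. Then $e$ factors as
\[
Z\xrightarrow{\ \tilde e\ }C\xrightarrow{\ p\ }Q,
\]
where $C$ is a compact connected oriented $3$-manifold, $\tilde e$ is surjective on fundamental groups, and $p$ is locally injective and orientation-preserving.
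\end{lem}

\begin{proof}
Triangulate $Z$ and $Q$ so that $e$ is simplicial. Put $e_0=e$, and let $C_0$ be a regular neighborhood of $Z_0=e(Z)$ in $Q$. Suppose that we have a map $e_i\colon Z\to C_i$, simplicial onto its image $Z_i$, such that $C_i$ deformation retracts to $Z_i$. If $e_i$ is $\pi_1$-surjective, we stop. Otherwise, lift it to a map $e_{i+1}$ into the connected cover $\widehat C_i$ of $C_i$ that corresponds to the image of $\pi_1(Z)$. Let $C_{i+1}$ be a regular neighborhood of $Z_{i+1}=e_{i+1}(Z)$ in $\widehat C_i$.

The triangulation of $Z_i$ lifts to its preimage in $\widehat C_i$, and the maps $Z\to Z_{i+1}\to Z_i$ are then simplicial and surjective. If the second were injective on vertices, it would be an isomorphism, and its inverse would lift $Z_i$ to $\widehat C_i$. This is impossible, since $Z_i$ carries $\pi_1(C_i)$ and the cover is non-trivial. So $Z_{i+1}$ has more vertices than $Z_i$. No $Z_i$ has more vertices than $Z$, and hence the process stops at some $C=C_i$. The resulting map $p\colon C\to Q$ is a composition of coverings and inclusions of codimension zero submanifolds. It is therefore locally injective, and we use it to orient $C$.
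\end{proof}

Lifts through a locally injective map $p\colon C\to Q$ are unique in the usual sense:
\begin{equation}\label{eq:unique}
\text{if $p\circ\alpha=p\circ\beta$, then the set where $\alpha=\beta$ is open and closed.}
\end{equation}
Here $\alpha$ and $\beta$ are continuous maps from any space to $C$. The set is open by local injectivity, and closed because $C$ is Hausdorff.

\subsection{A separating surface at the top of the tower}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $u\colon N_\phi\to\R$ be a height function based on a surface $\Sigma$, and identify $\Sigma$ with $u^{-1}(1/2)$. Let $O=u^{-1}(0,1)\cong\Sigma\times(0,1)$, and let $B\cong\Sigma\times[0,1]$ be its closure. The function
\[
v=\max\{0,\min\{u,1\}\}\colon N_\phi\to[0,1]
\]
is the second projection on $B$, and takes only the values $0$ and $1$ outside $O$.

We begin by choosing $A$. As $h$ is proper, there is a compact connected polyhedron $A_0\subseteq Y$ containing $h^{-1}(B)$ and a base point $y_0$. Choose a compact connected polyhedron $L\subseteq N_\phi$ containing $B\cup h(A_0)$, and PL loops $\lambda_1,\dots,\lambda_r$ generating $\pi_1(L,h(y_0))$. As $h$ is $\pi_1$-surjective, there are PL loops $\mu_1,\dots,\mu_r$ in $Y$, based at $y_0$, with $[h\circ\mu_i]=[\lambda_i]$ in $\pi_1(N_\phi,h(y_0))$. Let $A$ be the union of $A_0$ and the loops $\mu_i$.

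Let $X\supseteq A$ be a compact connected subpolyhedron of $Y$. Form the wedge $X\vee L$ by identifying $y_0$ with $h(y_0)$, and attach a disc along each loop $\mu_i\lambda_i^{-1}$. The result is a compact connected polyhedron $Z$ for which $\pi_1(X)\to\pi_1(Z)$ is onto. By the choice of the $\mu_i$, the map $h|_X$ and the inclusion of $L$ extend to a PL map $e\colon Z\to N_\phi$. Factor it as $e=p\circ\tilde e$ by Lemma~\ref{lem:tower}, and let
\[
\tilde h\colon X\to C\qquad\text{and}\qquad s\colon L\to C
\]
be the restrictions of $\tilde e$. Then $\tilde h$ is $\pi_1$-surjective, $p\circ\tilde h=h|_X$, and $p\circ s$ is the inclusion of $L$.

We apply \eqref{eq:unique} twice. First, $\tilde h$ and $s\circ h$ are lifts of $h$ on the connected set $A_0$, and they agree at $y_0$. Hence
\begin{equation}\label{eq:agree}
\tilde h=s\circ h\quad\text{on }A_0.
\end{equation}
Second, the identity and $s\circ p$ are lifts of $p$ on the open set $p^{-1}(O)$, and they agree exactly on $s(O)$. So $s$ maps $O$ homeomorphically onto an open subset of $C$. In particular, $s(\Sigma)$ is properly embedded in $C$, with product neighborhood $s(O)$. We now show that it separates.

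\begin{claim}\label{claim:sep}
There is a continuous function $w\colon C\to\R$ with $w\circ s=v$ on $L$ and $w^{-1}(1/2)=s(\Sigma)$.
\end{claim}

\begin{proof}
Define $\omega\colon C\to\R/\Z$ to be $v\circ p$ on $s(B)$ and $0$ on $C\setminus s(O)$. These two closed sets cover $C$ and the definitions agree on their intersection, so $\omega$ is continuous. By construction $\omega\circ s\equiv v \pmod\Z$ on $L$. We also have
\[
\omega\circ\tilde h\equiv v\circ h\pmod\Z\quad\text{on }X.
\]
Indeed, on $A_0$ this follows from \eqref{eq:agree}. If $y\in X\setminus A_0$, then $p(\tilde h(y))=h(y)\notin B$, so $\tilde h(y)\notin s(O)$ and both sides vanish.

Thus $\omega\circ\tilde h$ lifts to $\R$. Since $\tilde h$ is $\pi_1$-surjective, $\omega$ is trivial on $\pi_1(C)$, and so it lifts to a function $w\colon C\to\R$. Since $L$ is connected, we may choose the lift with $w\circ s=v$ on $L$. Then $s(\Sigma)\subseteq w^{-1}(1/2)\subseteq\omega^{-1}(1/2)=s(\Sigma)$.
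\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Put $C_+=\{w\geq1/2\}$, $C_-=\{w\leq1/2\}$ and $F_\pm=C_\pm\cap\partial C$. On $s(O)$ the function $w$ is the product coordinate. Hence $C_+$ and $C_-$ are compact $3$-manifolds with
\[
\partial C_\pm=s(\Sigma)\cup F_\pm,\qquad \partial C=F_+\cup F_-,\qquad \partial F_\pm=F_+\cap F_-=s(\partial\Sigma),
\]
and $C_+$ lies on the positive side of every component of $s(\Sigma)$. Therefore each of $F_+$ and $F_-$, suitably oriented, is homologous to $s(\Sigma)$ in $H_2(C,s(\partial\Sigma);\Z)$. Composing $p$ with the covering $N_\phi\to N$, we obtain two maps
\[
(F_\pm,\partial F_\pm)\to(N,\partial N),
\]
each representing the class $[\Sigma]$ dual to $\phi$.

Next we deal with discs and spheres. Since $x_N(\phi)>0$, the boundary tori of $N$ are $\pi_1$-injective, so no component of $\partial\Sigma$ is null-homotopic in $N$. Thus no component of $F_\pm$ is a disc. It follows that a sphere component of $\partial C$ misses $s(\partial\Sigma)$, as otherwise an innermost curve would cut off such a disc. Let $C'$ be obtained from $C$ by capping off these spheres with balls, and let $F'_\pm$ be obtained from $F_\pm$ by deleting them. Since $\pi_2(N)=0$, the map $p$ extends continuously to $C'$, and the surfaces $F'_\pm$ still represent $[\Sigma]$. They have no disc or sphere components, so Theorem~\ref{thm:Gabai} gives
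\[
2x_N(\phi)\leq-\chi(F'_+)-\chi(F'_-)=-\chi(\partial C')=-2\chi(C').
\]
In particular $\partial C'\neq\emptyset$, and so
\[
x_N(\phi)\leq-\chi(C')=b_1(C')-1-b_2(C').
\]
Finally, $b_1(C')\leq b_1(X)$ because $\pi_1(X)\to\pi_1(C')$ is onto, and $b_2(C')\geq\dim_\Q h_*(H_2(X))$ because $h|_X$ factors through $C'$.
\end{proof}

\section{Comparison of the Thurston norms}\label{sec:norms}

We now apply Theorem~\ref{thm:bound} with $Y$ an infinite cyclic cover of $M$. For $X$ we take the usual pieces of the cover lying between two lifts of a norm-minimizing surface (as in \cite{Turaev}, for example).

\begin{lem}\label{lem:pieces}
Let $M$ be an admissible $3$-manifold and $\psi\in H^1(M;\Z)$ a primitive class. Every compact set $A\subseteq M_\psi$ lies in a compact connected submanifold $X$ such that $H_2(X)\to H_2(M_\psi)$ is injective and
\[
b_1(X)-1-b_2(X)\leq x_M(\psi).
\]
\end{lem}

\begin{proof}
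Let $u$ be a height function based on a surface $S$ as in Section~\ref{sec:covers}. Enlarge $A$ to make it connected and non-empty, and choose $a,b\in\Z+1/2$ with $A\subseteq u^{-1}(a,b)$. Let $X_0$ be the component of $u^{-1}[a,b]$ containing $A$. Let $X$ be the union of $X_0$ and all compact components of $\overline{M_\psi\setminus X_0}$. This is a compact connected $3$-manifold. Every component of $\overline{M_\psi\setminus X}$ is a non-compact $3$-manifold, so $H_3(M_\psi,X)=0$ by excision. Hence $H_2(X)\to H_2(M_\psi)$ is injective.

The frontier $S'$ of $X$ in $M_\psi$ is a union of components of $u^{-1}(a)\sqcup u^{-1}(b)\cong S\sqcup S$. Therefore $-\chi(S')\leq2\chi_-(S)=2x_M(\psi)$. The rest of $\partial X$ is $X\cap\partial M_\psi$. This is a compact subsurface of a union of tori and open annuli, and it is bounded by essential curves. So it consists of annuli and tori, and $\chi(\partial X)=\chi(S')$. As $M_\psi$ is connected and non-compact, $\partial X\neq\emptyset$, and we conclude that
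\[
b_1(X)-1-b_2(X)=-\chi(X)=-\tfrac12\chi(S')\leq x_M(\psi).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:general}
Let $f\colon M\to N$ be a $\pi_1$-surjective map of admissible $3$-manifolds, let $\phi\in H^1(N;\Z)$ be primitive, and put $\psi=f^*\phi$. If the lift $\bar f\colon M_\psi\to N_\phi$ is injective on $H_2$, then $x_M(\psi)\geq x_N(\phi)$.
\end{thm}

\begin{proof}
We may assume that $x_N(\phi)>0$ and, after a homotopy, that $f$ is PL. Let $A$ be the compact set given by Theorem~\ref{thm:bound} for $h=\bar f$, and let $X\supseteq A$ be given by Lemma~\ref{lem:pieces}. The composition $H_2(X)\to H_2(M_\psi)\to H_2(N_\phi)$ is injective, so
\[
x_N(\phi)\leq b_1(X)-1-b_2(X)\leq x_M(\psi).\qedhere
\]
\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of the inequality are seminorms in $\phi$, so by homogeneity and continuity we may take $\phi$ integral and primitive. Since $H_3(M)\cong H_3(N)$, either both manifolds have non-empty boundary or both are closed. In the first case, combine Lemma~\ref{lem:H2} with Theorem~\ref{thm:general}.

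In the second case, $f$ has degree $d\neq0$ and Gabai's theorem applies directly. If $S\subseteq M$ is a surface dual to $f^*\phi$, then
\[
f_*[S]=f_*\bigl(f^*\phi\cap[M]\bigr)=d\phi\cap[N].
\]
By Theorem~\ref{thm:Gabai}, $\chi_-(S)\geq x_N(d\phi)\geq x_N(\phi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Simon}]
Knot exteriors are admissible and aspherical, so an epimorphism $G_K\twoheadrightarrow G_{K'}$ is induced by a map $f\colon E_K\to E_{K'}$. Both spaces have the integral homology of a circle and $f$ is onto on $H_1(-;\Z)$, so $f$ is a homology isomorphism. Theorem~\ref{thm:main} yields $\max\{2g(K)-1,0\}\geq\max\{2g(K')-1,0\}$, and hence $g(K)\geq g(K')$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:general} also applies to maps that are not rational homology isomorphisms. Suppose that $\partial M\neq\emptyset$ and that $H_1(M_\psi)$ is finite-dimensional, that is, the Alexander polynomial of $(M,\psi)$ is non-zero. Then $H_2(M_\psi)$ is a torsion-free $\Q[t^{\pm1}]$-module, and it has rank zero because $\chi(M)=0$. So it vanishes, and $x_M(\psi)\geq x_N(\phi)$ for every $\pi_1$-surjective map $f\colon M\to N$ to an admissible $3$-manifold and every $\phi\in H^1(N;\Z)$ with $f^*\phi=\psi$.
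\end{rem}

\begin{thebibliography}{FSW13}

\bibitem[AL12]{AL}
I.~Agol and Y.~Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. \textbf{25} (2012), 151--187.

\bibitem[FL19]{FL}
S.~Friedl and W.~L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 857--900.

\bibitem[FSW13]{FSW}
S.~Friedl, D.~S.~Silver and S.~G.~Williams, \emph{Splittings of knot groups}, arXiv:1308.6497.

\bibitem[Gab83]{Gabai}
D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Gab87]{GabaiIII}
D.~Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[Hem76]{Hempel}
J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[How81]{Howie}
J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. \textbf{324} (1981), 165--174.

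\bibitem[JKS26]{JKS}
A.~Jaikin-Zapirain, M.~Kudlinska and P.~S\'anchez-Peralta, \emph{Thurston norm, polytopes and splitting complexity}, arXiv:2606.31774.

\bibitem[KL24]{KL}
D.~Kielak and M.~Linton, \emph{Group rings of three-manifold groups}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1939--1946.

\bibitem[Kir78]{Kirby}
R.~Kirby, \emph{Problems in low dimensional manifold theory}, Proc. Sympos. Pure Math. XXXII, Part 2, Amer. Math. Soc., 1978, 273--312.

\bibitem[Kit21]{Kitayama}
T.~Kitayama, \emph{A survey of the Thurston norm}, arXiv:2108.08645.

\bibitem[Pap57]{Papa}
C.~D.~Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. (2) \textbf{66} (1957), 1--26.

\bibitem[SP26]{SP}
P.~S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin $3$-manifold groups}, arXiv:2603.26580.

\bibitem[Str74]{Strebel}
R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

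\bibitem[Thu86]{Thurston}
W.~P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[Tur02]{Turaev}
V.~Turaev, \emph{A homological estimate for the Thurston norm}, arXiv:math/0207267.

\end{thebibliography}

\end{document}
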